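\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title{\sf Stability of the essential spectrum for transport models in any dimension: general boundary conditions and the case $p=1$}
\author{Claude}
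\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether collisions can change the essential spectrum of a linear transport semigroup. For $1<p<\infty$ we characterize the domains of finite volume and the velocity measures for which the collisional and collisionless semigroups differ by a compact operator in $L^p$, whatever the boundary condition. If the velocity measure charges no affine hyperplane, every bounded $C^1$ domain qualifies. A square does not. In $L^1$ we prove that the two essential spectra coincide for Maxwell boundary conditions in bounded $C^2$ domains, convex or not, when the reflection coefficient stays away from one. In analytic domains pure specular reflection is also allowed. For arbitrary boundary operators, the $L^1$ statement is true in dimension one and false in dimension three.
\end{abstract}

\section{Introduction}

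Lods and Sbihi \cite{LS} proved that collisions do not move the essential spectrum of the transport semigroup in $L^p$, $1<p<\infty$, for three models with a two--dimensional phase space: Rotenberg's model, the one--velocity equation with spherical symmetry, and the slab. We take up the same problem in any dimension and for $1\le p<\infty$. The equation is
\begin{equation}\label{eq}
\partial_t\phi+v\cdot\nabla_x\phi+\sigma(x,v)\phi=K\phi:=\int_{\R^N}\kappa(x,v,v')\phi(t,x,v')\dd\nu(v'),
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
\phi_{|\Gamma_-}=H(\phi_{|\Gamma_+}).
\end{equation}
Here $\Omega\subset\R^N$ is open, $\nu$ is a Radon measure on $\R^N$, $\sigma$ is bounded and measurable, and the initial datum lies in $X_p=L^p(Z,\mathrm dx\dd\nu)$, where $Z=\Omega\times\R^N$. The sets $\Gamma_\pm=\{(y,v)\in\partial\Omega\times\R^N:\pm v\cdot n(y)>0\}$, with $n$ the outer normal, carry the measure $\mathrm d\mu=|v\cdot n|\dd S\dd\nu$. Let $(V(t))_{t\ge0}$ be the semigroup of this problem and $(U(t))_{t\ge0}$ the one obtained for $K=0$. The question is whether
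\begin{equation}\label{ess}
\sigma_\ess(V(t))=\sigma_\ess(U(t))\qquad\text{for all }t\ge0.
\end{equation}

For $H=0$ and $1<p<\infty$, Mokhtar--Kharroubi \cite{MK1} proved that $V(t)-U(t)$ is compact under an optimal condition on $\nu$. The results of \cite{LS} rest on Sbihi's resolvent criterion \cite{Sb}. Latrach and Lods \cite{LL} used the same criterion for bounce--back reflection with a constant coefficient in $(0,1)$, in smooth convex domains of any dimension. This is the most general multidimensional result with re--entry that we know. Both \cite{LS} and \cite{LL} leave the case $p=1$ open. In $L^1$, weak compactness of Dyson--Phillips remainders has been used to control the essential type; see \cite{MK2} for $H=0$ and \cite{LM} for Rotenberg's model. Collisionless semigroups with partly diffuse walls are studied in \cite{LMR}.

We prove the following, for regular collision operators.
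\begin{enumerate}[i)]
\item For $1<p<\infty$ and $|\Omega|<\infty$, we give a necessary and sufficient condition on $(\Omega,\nu)$ for $V(t)-U(t)$ to be compact under \emph{every} well--posed boundary condition (Theorem \ref{main}). This contains the compactness theorems of \cite{LS,LL}.
\item For $p=1$, identity \eqref{ess} holds for Maxwell boundary conditions in any dimension, without convexity (Theorem \ref{main2}).
\item For $p=1$ and arbitrary $H$, identity \eqref{ess} holds if $N=1$ and can fail if $N=3$ (Theorems \ref{dim1} and \ref{dim3}).
\end{enumerate}

For $p>1$ we never compute $U(t)$ or its resolvent. We apply velocity averaging to the orbits of $U$, and only very short chords of $\Omega$ can obstruct compactness. For $p=1$ and $N\ge2$ a point mass remains singular after one collision, so a different argument is needed. We show that any collision placed between two other scattering events produces weak compactness, even if the particle may travel backwards in time between them. Backward travel is what gives access to the whole essential spectrum, and not only to its radius.

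Section 2 collects the tools. Sections 3, 4 and 5 prove i), ii) and iii). The geometric part of the proof of ii) occupies two appendices.

\medskip\noindent{\bf Notations.} The set $\sigma_\ess(A)$ consists of the $\lambda$ for which $\lambda-A$ is not Fredholm of index zero, and $r_\ess$ is the essential spectral radius. We put $\tau_\pm(x,v)=\inf\{r>0:x\pm rv\notin\Omega\}$. The \emph{chord} through $(x,v)$ is $\{(x+rv,v):-\tau_-<r<\tau_+\}$, and $\ell=\tau_++\tau_-$ is its duration. The letter $C$ denotes varying constants.

\section{On compactness and weak compactness}

\begin{defi}
A \emph{streaming operator} is a generator $T$ of a $c_0$--semigroup $(U(t))_{t\ge0}$ on $X_p$ such that $Tf=-v\cdot\nabla_xf-\sigma f$, in the sense of distributions in $x$, for all $f\in\mathrm{Dom}(T)$. The semigroup generated by $T+K$ is $(V(t))_{t\ge0}$.
\end{defi}

This covers every boundary condition for which the collisionless problem is well posed. The function $u(s)=U(s)f$ satisfies, almost everywhere,
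\begin{equation}\label{char}
u(s+r,x+rv,v)=e^{-\int_0^r\sigma(x+r'v,v)\dd r'}u(s,x,v)\qquad(s,\,s+r>0,\ -\tau_-<r<\tau_+).
\end{equation}

\begin{defi}
For $1<p<\infty$, $K$ is \emph{regular} if, as in \cite{LS}, it is a norm limit of finite sums of operators $f\mapsto\alpha(x)\beta(v)\int\theta(v')f(x,v')\dd\nu(v')$ with $\alpha\in L^\infty(\Omega)$ and $\beta,\theta\in C_c(\R^N)$. For $p=1$, $K$ is \emph{regular} if the functions $\kappa(x,\cdot,v')$ form a relatively weakly compact subset of $L^1(\nu)$.
\end{defi}

If $p=1$ and $\nu(\{0\})=0$, uniform integrability shows that a regular $K$ is a norm limit of operators with
\begin{equation}\label{trunc}
|\kappa(x,v,v')|\le C\ind_W(v),\qquad W=\{\rho_0\le|v|\le\rho_1\},\quad\rho_0>0.
\end{equation}

Recall that the strong integral of a bounded, strongly measurable family of compact operators over a finite measure space is compact \cite{Vo}. The same holds for weakly compact operators \cite{Sc}.

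\begin{lemme}\label{abs}
Let $T$ generate $(U(t))_{t\ge0}$ on a Banach space $X$, and let $K,B$ be bounded. Suppose that $f\mapsto KU(\cdot)f$ is compact from $X$ to $L^1(0,1;X)$. Then the semigroups generated by $T+B+K$ and $T+B$ differ by a compact operator at every time.
\end{lemme}

\begin{proof}
Call them $V_B$ and $U_B$. By the semigroup law the hypothesis holds on any interval $(0,t)$. We have
\[
KU_B(s)f=KU(s)f+\int_0^t\ind_{\{s>r\}}KU(s-r)BU_B(r)f\dd r .
\]
For each $r$ the integrand defines a compact operator from $X$ to $L^1(0,t;X)$, so $f\mapsto KU_B(\cdot)f$ is compact. The difference $V_B(t)-U_B(t)=\int_0^tV_B(t-s)KU_B(s)\dd s$ factors through this map.
\end{proof}

The next statement is a form of the averaging lemma of \cite{GLPS}; see also \cite{MK1}.

\begin{lemme}\label{aver}
Let $m$ be a finite measure on $\R^d$ vanishing on linear hyperplanes. Let $E\subset\R^d$ have finite volume and let $J$ be a bounded interval. For $1<p<\infty$, the map
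\[
F\mapsto\ind_E(z)\int\!\!\int_JF(z+rw,w)\dd r\dd m(w)
\]
is compact from $L^p(\mathrm dz\dd m)$ to $L^p(\mathrm dz)$.
\end{lemme}

\begin{proof}
It is bounded for $1\le p\le\infty$. By interpolation of compactness \cite{Kr} we may take $p=2$. The double integral $g$ satisfies
\[
|\hat g(\xi)|^2\le\int\min\bigl(|J|^2,4|\xi\cdot w|^{-2}\bigr)\dd m(w)\int|\hat F(\xi,w)|^2\dd m(w).
\]
The first factor tends to $0$ as $|\xi|\to\infty$, by dominated convergence along any sequence for which $\xi/|\xi|$ converges. So the map is a norm limit of its frequency truncations, which are Hilbert--Schmidt.
\end{proof}

We use three classical facts about $L^1$ spaces over $\sigma$--finite standard Borel spaces \cite[IV.8, VI.8]{DS}. First, a bounded operator $A$ has an essentially unique \emph{kernel}: a measurable family of measures $A(z,\cdot)$, of total variation at most $\|A\|$, such that $Af=\int f(z)A(z,\cdot)\dd z$. Kernels compose as operators do. Second, $A$ is weakly compact if these measures are uniformly absolutely continuous with respect to a finite absolutely continuous measure. Third, the square of a weakly compact operator is compact. Consequently an operator is Fredholm if and only if it is invertible modulo weakly compact operators.

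\begin{lemme}\label{alg}
Let $c,d$ be bounded operators on an $L^1$ space, and suppose that $ece'$ is weakly compact for all $e,e'\in\{c,d\}$. If $1-d-\vartheta c$ is Fredholm for one scalar $\vartheta$, it is Fredholm for all of them.
\end{lemme}

\begin{proof}
Work modulo weakly compact operators. Put $a=d+\vartheta c$ and $b=(1-a)^{-1}=1+ba=1+ab$. Then
\[
(bc)^3=b\,(c+cba)\,c\,(c+abc)=0 .
\]
Hence $1-a-\vartheta'c=(1-a)(1-\vartheta'bc)$ is invertible for every $\vartheta'$.
\end{proof}

\section{On general boundary conditions for $1<p<\infty$}

\subsection{Statement of the result}

Let $\Omega$ be a nonempty open set of finite volume. For $h>0$ and a ball $W\subset\R^N$, put $\chi_h=\ind_{\{\ell\le h\}}$ and
\[
P_hF(x,v)=\frac{\chi_h(x,v)}{\ell(x,v)}\int_{-\tau_-}^{\tau_+}F(x+rv,v)\dd r,\qquad A_{W,h}F=\int_WP_hF\dd\nu .
\]
The operator $P_h$ is a contractive projection in every $X_q$, orthogonal for $q=2$. Consider the conditions:

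(H1) $\nu$ vanishes on every affine hyperplane.

(H2) For every ball $W$, the norm of $A_{W,h}:X_2\to L^2(\Omega)$ tends to $0$ as $h\to0$.

\noindent Since $A_{W,h}$ is bounded uniformly in $h$ for the exponents $1$ and $\infty$, the Riesz--Thorin theorem shows that (H2) is unchanged if $2$ is replaced by any $p\in(1,\infty)$.

\begin{theo}\label{main}
Let $1<p<\infty$. The following are equivalent.
\begin{enumerate}[a)]
\item Conditions {\rm(H1)} and {\rm(H2)} hold.
\item For every streaming operator $T$, every regular $K$ and every $t\ge0$, $V(t)-U(t)$ is compact in $X_p$.
\end{enumerate}
In that case \eqref{ess} holds. If {\rm(H1)} holds and {\rm(H2)} fails, there are $T$ and a regular $K\ge0$ such that $r_\ess(V(t))>\|U(t)\|=1$ for all $t>0$.
\end{theo}

\begin{coro}\label{C1}
Let $\Omega$ be bounded and of class $C^1$, and assume {\rm(H1)}. Then b) and \eqref{ess} hold.
\end{coro}

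\begin{proof}
A chord through $x$ with $v\in W$ and $\ell\le h$ joins two boundary points at distance $O(h)$ from $x$. Hence $|v\cdot n(y)|\le\eps(h)$, where $y$ is a boundary point nearest to $x$ and $\eps(h)\to0$ uniformly. By (H1) and compactness of the unit sphere,
\begin{equation}\label{short}
\lim_{h\to0}\ \sup_{x}\ \nu\{v\in W:\ell(x,v)\le h\}=0 .
\end{equation}
The same argument covers incoming velocities at boundary points. The supremum bounds the norm of $A_{W,h}$ for the exponent $\infty$, and interpolation gives (H2).
\end{proof}

\begin{nb}
Rotenberg's model and the slab correspond to $N=1$. The spherical model of \cite{LS} is the restriction of a problem in a ball of $\R^3$ to rotation invariant functions. The corollary requires no structure of $H$ and no positivity.
\end{nb}

\begin{nb}
Condition (H2) fails in a square when $\nu$ is arc length on the unit circle. Let $F_\delta$ be the indicator of the chords which cut both sides of a given corner at distances in $[\delta,2\delta]$ from it. Then $P_hF_\delta=F_\delta$ for $h\ge3\delta$, and $\|\int F_\delta\dd\nu\|_2/\|F_\delta\|_2$ does not depend on $\delta$, by scaling.
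\end{nb}

\subsection{Proof of Theorem \ref{main}}

\step{1} \emph{a) implies b).} By Lemma \ref{abs} we may take $\sigma=0$. Since $K$ is regular, it suffices to prove that
\[
f\mapsto\varrho(s,x)=\int\theta(v)u(s,x,v)\dd\nu(v),\qquad u(s)=U(s)f,
\]
is compact from $X_p$ to $L^p((0,1)\times\Omega)$ when $|\theta|\le\ind_W$ for a ball $W$. Extend $u$ by zero outside $(0,2)\times Z$. Fix $h\in(0,1)$ and let $\Omega_\delta=\{x\in\Omega:\mathrm{dist}(x,\partial\Omega)>\delta\}$. We split $(0,1)\times\Omega$ into three parts.

On $(0,h)\times\Omega$ the norm of $\varrho$ is at most $Ch^{1/p}\|f\|$.

On $(h,1)\times\Omega_\delta$, identity \eqref{char} gives, for $v\in W$ and a small fixed $\eta$,
\[
u(s,x,v)=\frac1\eta\int_0^\eta u(s+r,x+rv,v)\dd r .
\]
By (H1), the image of $\nu_{|W}$ under $v\mapsto(1,v)$ vanishes on linear hyperplanes of $\R^{N+1}$. So this part is compact by Lemma \ref{aver}.

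For the last part put $F(x,v)=\|u(\cdot,x,v)\|_{L^p(0,2)}$, so that $\|F\|_p\le C\|f\|$. By \eqref{char},
\[
\|u(\cdot,x,v)\|_{L^p(h,1)}\le F(x+rv,v)\qquad\text{for a.e. }r\in(-h,h)\cap(-\tau_-,\tau_+).
\]
This interval is the whole chord if $\ell\le h$, and has length at least $h$ otherwise. Averaging in $r$ and using Minkowski's inequality, we get
\[
\|\varrho(\cdot,x)\|_{L^p(h,1)}\le A_{W,h}F(x)+\frac1h\int_W\int_{-h}^hF(x+rv,v)\dd r\dd\nu(v).
\]
By Lemma \ref{aver}, the last term stays in a compact subset of $L^p(\Omega)$ when $\|f\|\le1$. Its norm on $\Omega\setminus\Omega_\delta$ therefore tends to $0$ with $\delta$, uniformly in $f$.

Thus $f\mapsto\varrho$ lies within distance $C(h^{1/p}+\|A_{W,h}\|)$ of the compact operators. Letting $h\to0$ proves b).

\step{2} \emph{b) implies {\rm(H1)}.} This is the obstruction found in \cite{MK1}. Let $W$ be a bounded subset of $\{v\cdot e=c\}$, $e\ne0$, with $\nu(W)>0$. Take $H=0$, $\sigma=0$ and
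\begin{equation}\label{KW}
Kf=\ind_W(v)\int_Wf\dd\nu .
\end{equation}
With $f=\ind_{\Omega\times W}$ and $e_k(x)=e^{ikx\cdot e}$ we have
\[
(V(t)-U(t))(e_kf)=e^{-ikct}e_k\,(V(t)-U(t))f .
\]
For small $t>0$ the right side has a constant nonzero norm, while $e_kf\to0$ weakly. So b) fails.

\step{3} \emph{Suppose that {\rm(H1)} holds and {\rm(H2)} fails.} Then $\|A_{W,h}\|_2^2\ge c>0$ for some ball $W$ and all $h$. Almost every chord is finite. Let $U$ be the group of isometries in which a particle leaving a chord re--enters at the other end of that chord, with the same velocity. Its generator $T$ is a streaming operator with $\sigma=0$. Define $K$ by \eqref{KW}, and let $V_h$ be generated by $T+K_h$, where $K_h=\chi_hK\chi_h$. The Dyson--Phillips expansion gives $0\le V_h(t)\le V(t)$.

Put $B_h=P_hKP_h=A_{W,h}^*A_{W,h}$ and $g(s)=e^{sB_h}P_hf$. Since $Tg(s)=0$,
\[
V_h(t)P_hf-g(t)=\int_0^tV_h(t-s)(\chi_h-P_h)Kg(s)\dd s .
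\]
The function $(\chi_h-P_h)F$ has mean zero on each chord. Integrating along chords, we find an operator $J_h$ with $\|J_h\|\le2h$ and
\[
\chi_h-P_h=TJ_h=(T+K_h)J_h-K_hJ_h .
\]
An integration by parts in $s$ now yields $\|V_h(t)P_h-e^{tB_h}P_h\|_p=O(h)$ for fixed $t$.

The operator $e^{tB_h}P_h$ is symmetric. By duality and interpolation, its norm in $X_p$ is at least its norm in $X_2$, which is at least $e^{ct}$. Hence $\liminf_{h\to0}\|V(t)\chi_h\|\ge e^{ct}$. On the other hand $\chi_h\to0$ strongly in $X_p^*$, so $\|Q\chi_h\|\to0$ for every compact $Q$. The essential norm of $V(t)$ is thus at least $e^{ct}$ for every $t$, and $r_\ess(V(t))\ge e^{ct}$. In particular b) fails. \qed

\section{On Maxwell boundary conditions in $L^1$}

\subsection{Statement of the result}

Let $R_yv=v-2(v\cdot n(y))n(y)$. We make the following assumptions.
\begin{enumerate}[i)]
\item $\Omega$ is bounded and of class $C^2$. The measure $\nu$ is invariant under orthogonal transformations and has no atoms.
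\item $K$ is regular in $X_1$.
\item $H\phi(y,v)=(\gamma\phi)(y,R_yv)+D\bigl((1-|\gamma|)\phi\bigr)(y,v)$, where $\gamma$ is measurable on $\Gamma_+$, $|\gamma|\le1$, and
\[
|v\cdot n|\,D\psi(y,v)=\int_{v'\cdot n>0}k(y,v,v')\psi(y,v')\,|v'\cdot n|\dd\nu(v').
\]
The functions $k(y,\cdot,v')$, extended by zero, form a relatively weakly compact subset of $L^1(\nu)$.
\item Either $\|\gamma\|_\infty<1$, or $\Omega$ is \emph{non--accumulating}. This means that no billiard trajectory in $\overline\Omega$, continued straight through its tangential contacts, has infinitely many reflections in a bounded time.
\end{enumerate}
Assumption i) allows Lebesgue measure and, for $N\ge2$, the one--velocity and multigroup models. The classical Maxwell law has $\gamma=1-\alpha(y)$, where $\alpha$ is the accommodation coefficient, and $k$ equal to the normalized flux of the wall Maxwellian. Solutions are understood along billiard trajectories; see \eqref{duh} below.

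\begin{theo}\label{main2}
Assume i)--iv). For all $t\ge0$ and $\lambda\in\mathbb C$, the operator $\lambda-V(t)$ is Fredholm in $X_1$ if and only if $\lambda-U(t)$ is, and their indices are then equal. In particular \eqref{ess} holds in $X_1$.
\end{theo}

\begin{nb}
The bound $\|\gamma\|_\infty<1$ is the one imposed in Sections 3 and 4 of \cite{LS}. In a $C^\infty$ domain, reflections can accumulate only at a point where a line has contact of infinite order with $\partial\Omega$ \cite[Section 24.3]{Ho}. So every bounded analytic domain is non--accumulating, and the theorem covers pure specular reflection there. Accumulation does occur in some $C^2$ domains \cite{Ha}. We do not know whether iv) can be dropped.
\end{nb}

\subsection{Proof of Theorem \ref{main2}}

Fix $t>0$. Let $\Phi_r$, $r\in\R$, be the billiard flow. For almost every point of $Z$ or $\Gamma_-$, the trajectory exists for all times and meets $\partial\Omega$ only transversally, finitely often in bounded time. The flow preserves $\mathrm dx\dd\nu$, which equals $\mathrm dr\dd\mu$ along chords \cite[Chapter 6]{CFS}. Denote by $r_j$ the reflection times of $z$, and by $z_j\in\Gamma_+$ the corresponding outgoing states. Put
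\[
w(z,r)=\exp\Bigl(-\int_0^r\sigma(\Phi_sz)\dd s\Bigr)\prod_{0<r_j<r}\gamma(z_j),\qquad Y_\pm=L^1\bigl((0,t)\times(Z\sqcup\Gamma_\pm)\bigr).
\]
Define $S:X_1\to X_1$, $\cE:Y_-\to X_1$ and $\cF:Y_-\to Y_+$ by the kernels
\begin{gather*}
S(z,\cdot)=w(z,t)\delta_{\Phi_tz},\qquad\cE((s,z),\cdot)=w(z,t-s)\delta_{\Phi_{t-s}z},\\
\cF((s,z),\cdot)=\int_0^{t-s}w(z,r)\delta_{(s+r,\Phi_rz)}\dd r+\sum_{0<r_j<t-s}w(z,r_j)(1-|\gamma(z_j)|)\delta_{(s+r_j,z_j)} .
\end{gather*}
Define $\cO:X_1\to Y_+$ by the last formula with $s=0$. These operators are bounded, because $\sum_j(1-|\gamma(z_j)|)\prod_{i<j}|\gamma(z_i)|\le1$. Finally let $\cB=K\oplus D:Y_+\to Y_-$.

Let $g\in Y_-$ describe the particles emitted by collisions and by diffuse reflection. Integrated along trajectories, problem \eqref{eq}--\eqref{bc} with datum $f$ reads
\begin{equation}\label{duh}
g=\cB(\cO f+\cF g),\qquad V(t)f=Sf+\cE g .
\end{equation}
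To solve it, put the weight $e^{-\beta s}$ on $Y_\pm$ and view $\cF\cB$ as a $2\times2$ matrix with interior and boundary components. The two entries with interior output are $O(1/\beta)$. The boundary--to--boundary entry has norm at most
\[
C\sup_{y,v'}\int|k(y,v,v')|e^{-\beta\tau_+(y,v)}\dd\nu(v),
\]
which tends to $0$ as $\beta\to\infty$ by \eqref{short}. The remaining entry is bounded and off the diagonal. So $\|(\cF\cB)^2\|<1$ for large $\beta$, and $1-\cF\cB$ and $1-\cB\cF$ are invertible. Thus \eqref{duh} is uniquely solvable on every time interval and defines a $c_0$--semigroup, with
\begin{equation}\label{VSQ}
V(t)=S+Q,\qquad Q=\cE(1-\cB\cF)^{-1}\cB\cO=\cE\cB(1-\cF\cB)^{-1}\cO .
\end{equation}

The first proposition extracts an inverse of $\lambda-S$ from a Fredholm inverse of $\lambda-V(t)$. It combines the separation of the atomic part of an operator on $L^1$ \cite{Ka}, the orbitwise analysis of weighted shifts \cite{CL}, and a commutator estimate of Combes--Thomas type \cite{CT}.

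\begin{propo}\label{orbit}
Suppose that $\lambda-V(t)$ is Fredholm. Then $\lambda-S$ is invertible. Its inverse $\cR$ is a norm limit of operators whose kernels are dominated by $C\sum_{|j|\le L}\delta_{\Phi_{jt}z}$, $L\in\mathbb N$. If $\|\gamma\|_\infty<1$, the sum may be restricted to those $j$ for which at most $L$ reflections occur between the times $0$ and $jt$.
\end{propo}

\begin{proof}
Choose a bounded $G$ with $(\lambda-S-Q)G=1-F$, where $F$ has finite rank. The kernel of $F$ has no atoms. The same is true of $\cE\cB$, because the emitted velocity has a density with respect to $\nu$ and the flow is injective. By \eqref{VSQ}, the kernel of $QG$ has no atoms either.

Let $\xi_z$ be the restriction of $G(z,\cdot)$ to the countable orbit $O_z=\{\Phi_{jt}z:j\in\mathbb Z\}$. Outside an invariant null set we obtain
\[
(\lambda-S)\xi_z=\delta_z\quad\text{in }\ell^1(O_z),\qquad\|\xi_z\|\le\|G\|,
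\]
where $S$ acts on $\ell^1(O_z)$ through its kernel. So $\lambda-S$ is onto on almost every orbit.

It is also injective on almost every orbit. This is clear for finite orbits. It is clear for $\lambda=0$ as well, since surjectivity then forces all the weights to be nonzero. In the remaining case, null vectors satisfy $\lambda\xi(\Phi_tz)=w(z,t)\xi(z)$ and form a space of dimension at most one. On each orbit carrying a nonzero one, mark the last point where $|\xi|$ is maximal. The marked points form a measurable set which meets each orbit at most once. Since the speed is conserved and $\Omega$ is bounded, this set is null by Poincar\'e's recurrence theorem. The union of these orbits is therefore null.

Thus $\lambda-S$ is invertible on almost every orbit, with inverse of norm at most $\|G\|$. The kernel $\xi_z$ is carried by countably many graphs of measure--preserving maps, so it defines a bounded operator $\cR$ on $X_1$. This operator is the inverse of $\lambda-S$.

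Give the edge from $z$ to $\Phi_tz$ the length $1$. If $\|\gamma\|_\infty<1$, add to this length the number of reflections along the edge. In both cases the product of $|w(z,t)|$ and the length is bounded. On $O_z$ let $\psi=\min(\mathrm{dist}(z,\cdot),L)$. Then $\|\psi S-S\psi\|\le C$ independently of $z$ and $L$. As $\psi(z)=0$,
\[
\psi\xi_z=(\psi\cR-\cR\psi)\delta_z=\cR(\psi S-S\psi)\cR\delta_z .
\]
So the mass of $\xi_z$ at distance at least $L$ from $z$ is at most $C\|G\|^2/L$.
\end{proof}

The second proposition is proved in Appendix 2.

\begin{propo}\label{three}
Let $\cR$ be as in Proposition \ref{orbit}, and put $\cG=\cF+\cO\cR\cE$. For all $\cB_1,\cB_2\in\{K\oplus0,\ 0\oplus D\}$, the operator $\cB_1\cG(K\oplus0)\cG\cB_2$ is weakly compact.
\end{propo}

\begin{proof}[Proof of Theorem \ref{main2}]
For $0\le\vartheta\le1$ let $V_\vartheta$ be the semigroup associated with $\vartheta K$, and put $\cB_\vartheta=\vartheta K\oplus D$. Suppose that $\lambda-V_\vartheta(t)$ is Fredholm for one value of $\vartheta$. Then $\cR$ exists by Proposition \ref{orbit}, and for every $\vartheta$
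\[
\lambda-V_\vartheta(t)=\bigl(1-\cE(1-\cB_\vartheta\cF)^{-1}\cB_\vartheta\cO\cR\bigr)(\lambda-S).
\]
Recall that $1-AB$ is Fredholm if and only if $1-BA$ is. Moving $\cE$ to the right and multiplying by $1-\cB_\vartheta\cF$, we see that $\lambda-V_\vartheta(t)$ is Fredholm if and only if
\[
1-\cB_\vartheta\cG=1-d-\vartheta c,\qquad c=(K\oplus0)\cG,\quad d=(0\oplus D)\cG,
\]
is Fredholm. By Proposition \ref{three} and Lemma \ref{alg}, this holds for all $\vartheta$. The index is constant because $V_\vartheta(t)$ is norm continuous in $\vartheta$.
\end{proof}

\section{General boundary operators in $L^1$}

In dimension one no structure of $H$ is needed. The next theorem covers Rotenberg's model, with bounded or unbounded velocities, and the slab.

\begin{theo}\label{dim1}
Let $\Omega$ be a bounded interval and let $\nu$ have no atoms. Let $T$ be a streaming operator on $X_1$ defined by a boundary condition \eqref{bc}, and let $K$ be regular. Then $V(t)-U(t)$ is weakly compact for all $t\ge0$, and \eqref{ess} holds.
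\end{theo}

\begin{proof}
By approximation we may assume \eqref{trunc}, and also that $\kappa=0$ for $|v-v'|\le\eta$, for some $\eta>0$. By the semigroup law we may assume $t<|\Omega|/\rho_1$. Put $U_1(t)=\int_0^tU(t-s)KU(s)\dd s$. Since
\[
V(t)-U(t)=U_1(t)+\int_0^tV(t-s)KU_1(s)\dd s,
\]
it suffices to treat $U_1(t)$. Up to an error $O(\delta)$ in norm, we may integrate over $(\delta,t)$ only.

Let $u(s)=U(s)f$, extended by zero outside $Z$. A point of $\Omega\times W$ satisfies $\tau_+>t-s$ or $\tau_->s$. In the first case, a source placed there at time $s$ travels freely until time $t$. In the second, it is the free evolution of a source placed at time $0$. Hence the integral equals $g_t+U(t)g_0$, where $g_b$ depends linearly on $f$ and
\[
|g_b(y,v)|\le C\ind_W(v)\int_{|v-v'|>\eta}\int_\delta^t|u(s,y+(s-b)v,v')|\dd s\dd\nu(v'),\qquad b\in\{0,t\}.
\]
With $h=\min(\delta,|\Omega|/|v'|)$, identity \eqref{char} gives
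\[
|u(s,x,v')|\le\frac Ch\int_{-\delta}^\delta|u(s+r,x+rv',v')|\dd r .
\]
The map $(s,r)\mapsto(s+r,\,y+(s-b)v+rv')$ has Jacobian $|v-v'|$, and $h|v-v'|$ is bounded below on the domain of integration. Therefore $|g_b|\le C\ind_W\|u\|_{L^1((0,t+\delta)\times Z)}\le C\ind_W\|f\|$, and $f\mapsto g_b$ is weakly compact.
\end{proof}

In dimension three, Corollary \ref{C1} does not extend to $p=1$.

\begin{theo}\label{dim3}
Let $\Omega$ be the unit ball of $\R^3$, $\nu$ the uniform probability on the unit sphere, $\sigma=0$ and $Kf=\int f\dd\nu$. There is a positive $H:L^1(\Gamma_+)\to L^1(\Gamma_-)$ with $\|H\|\le1/2$ such that, in $X_1$, $U(t)=0$ for $t>4$ while $r_\ess(V(t))\ge8^{-2t}$ for all $t>0$.
\end{theo}

\begin{proof}
For $n\ge1$ consider the tubes
\[
\Theta_n=\{x\in\Omega:|(x_1,x_2)-(2^{-n},0)|<\delta_n\},\qquad\delta_n=2^{-n}/100 .
\]
Let $E_n\subset\Gamma_+$ be the set of exit points of the chords which meet $\Theta_n$ and have $|v_2|\ge1/2$. If such a chord also meets $\Theta_m$, then $|2^{-n}-2^{-m}|<3(\delta_n+\delta_m)$, so $m=n$. The sets $E_n$ are therefore disjoint. Let $I_n\subset\Gamma_-$ be the set of entry points of the chords of length greater than $1$ contained in $\Theta_n$. Then $\mu(I_n)>0$, and these chords have $|v_2|<1/2$. Define
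\[
H\phi=\frac12\sum_n\frac{\ind_{I_n}}{\mu(I_n)}\int_{E_n}\phi\dd\mu .
\]
Since $\|H\|\le1/2$, the streaming operator generates a positive semigroup \cite{BP}. Without collisions a particle re--enters at most once, so $U(t)=0$ for $t>4$.

Let $f_n$ be a probability density carried by the chords ending in $E_n$. Expand $V(t)f_n$ according to the collisions and re--entries. All terms are nonnegative, and we keep only the histories which repeat the following cycle. The particle leaves through $E_n$ and re--enters through $I_n$. It then collides after a time in $(1/2,1)$, and receives a velocity with $|v_2|\ge1/2$. Its new chord again ends in $E_n$.

Each of the three stages (re--entry, collision, new velocity) has total weight $1/2$. Doubling these weights gives a process which conserves mass, and at most $2t+1$ cycles begin before time $t$. Hence
\[
\|\ind_{Z_n}V(t)f_n\|\ge8^{-2t-1},
\]
where $Z_n$ is the union of the chords meeting $\Theta_n$. The measure of $Z_n$ tends to $0$, so $\|\ind_{Z_n}Qf_n\|\to0$ for every compact $Q$. The essential norm of $V(t)$ is thus at least $8^{-2t-1}$ for all $t$, and the spectral radius formula concludes the proof.
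\end{proof}

The case $p=1$, $N=2$ with an arbitrary boundary operator is not settled here.

\section{Appendix 1: Broken rays}

In both appendices $\Omega$ and $\nu$ satisfy assumption i) of Section 4, and $W$ is a shell as in \eqref{trunc}. Let $\zeta$ be a $C^2$ defining function of $\Omega$, positive inside. Nondegeneracy of specular trajectories also plays a central role in the $L^\infty$ theory of the Boltzmann equation in convex domains \cite{Gu,KL}. Here we derive what we need from the symplectic structure.

A \emph{broken ray} issued from $(x,v)$, $v\ne0$, is a continuous piecewise affine path $[0,r]\to\R^N$ with initial position $x$, initial velocity $v$, and finitely many corners in $(0,r)$. Each corner lies on $\partial\Omega$ and is a transversal specular reflection. The ray may meet $\partial\Omega$ elsewhere without being reflected.

By the implicit function theorem, a broken ray belongs to a unique local $C^1$ family with nearby corner times, parametrized by $(x,v,r)$. Countably many such families contain all broken rays. Let $X$ and $\Xi$ be the final position and velocity. For fixed $r$,
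\begin{equation}\label{var}
\Xi\cdot\mathrm dX-v\cdot\mathrm dx=r\,v\cdot\mathrm dv .
\end{equation}
This follows by summing over the segments, since the jump of the velocity at a corner is normal to $\partial\Omega$. Hence $(x,v)\mapsto(X,\Xi)$ is symplectic, and the columns of $(\partial_vX,\partial_v\Xi)$ span a Lagrangian subspace. We call $X$ \emph{conjugate} to $x$ if $\det\partial_vX=0$. This means that a nonzero variation of the ray leaves both ends fixed to first order, so the relation is symmetric under reversal of the ray.

\begin{lemme}\label{rays}
Fix $x\in\R^N$.
\begin{enumerate}[a)]
\item Each segment of a broken ray issued from $x$ contains at most $N$ points conjugate to $x$.
\item Let $\mathcal N\subset\R^N$ be Lebesgue null. For $\mathrm d\nu\dd r$--almost every $(v,r)$, no broken ray issued from $(x,v)$ is in $\mathcal N$ at time $r$.
\item For $\nu$--almost every $v$, no broken ray issued from $(x,v)$ has a degenerate tangency, that is, a positive time at which $\zeta$ and its first two derivatives along the ray vanish.
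\end{enumerate}
\end{lemme}

\begin{proof}
a) On a segment, $\partial_vX=A+rB$ and $\partial_v\Xi=B$ with constant real matrices. The matrix $A^{T}B$ is symmetric and $\ker A\cap\ker B=\{0\}$. So $|(A+iB)\xi|^2=|A\xi|^2+|B\xi|^2>0$ for $\xi\in\mathbb C^N\setminus\{0\}$. The polynomial $\det(A+rB)$ is therefore not identically zero.

b) By a) and the inverse function theorem, the exceptional pairs $(v,r)$ form a Lebesgue null set in each family. Being exceptional depends only on the vector $rv$, so these vectors form a null subset of $\R^N$. In polar coordinates, the exceptional pairs (direction, time) are then null for each fixed speed.

c) In one family, $F_1=\zeta(X)$ and $F_2=\Xi\cdot\nabla\zeta(X)$ are $C^1$ functions of $(v,r)$. At a degenerate tangency $F_i=\partial_rF_i=0$ for $i=1,2$. The differentials $\partial_vF_1$ and $\partial_vF_2$ cannot both vanish there. Otherwise the differentials of the functions $\zeta(x)$ and $v\cdot\nabla\zeta(x)$ would vanish on a Lagrangian subspace, although their Poisson bracket is $\pm|\nabla\zeta|^2\ne0$. So for some $i$ the set $\{F_i=0\}$ is locally a $C^1$ hypersurface, and our point is critical for its projection $(v,r)\mapsto v$. By Sard's theorem in equal dimensions, the exceptional $v$ form a Lebesgue null set. This set is a cone, hence $\nu$--null.
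\end{proof}

For an arbitrary $x\in\overline\Omega$, we follow the billiard trajectory $X_r(x,v)$ only as long as its contacts with $\partial\Omega$ are transversal and finite in number. If $x\in\partial\Omega$, the velocities $v$ and $R_xv$ define the same trajectory. Given $L\in\mathbb N$, let $I(x,v)$ be the set of $r\in[-L,L]$ which are reached with at most $L$ reflections. In the next two proofs it suffices to consider $r>0$, by reversing the velocity.

\begin{lemme}\label{few}
If $\Omega$ is non--accumulating, then for each $L$
\[
\lim_{n\to\infty}\ \sup_{x\in\overline\Omega}\ \nu\{v\in W:X_\cdot(x,v)\text{ has more than $n$ reflections in }[-L,L]\}=0 .
\]
\end{lemme}

\begin{proof}
Otherwise there are points $x_k\to x$ and a set of $v$ of positive measure for which $X_\cdot(x_k,v)$ has an unbounded number of reflections in $[0,L]$. Choose such a $v$ satisfying Lemma \ref{rays} c). If $x\in\partial\Omega$, require also that $v$ is transversal and that $R_xv$ satisfies c).

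Follow the ray from $(x,v)$ in $\overline\Omega$. At a tangency the second derivative of $\zeta$ is positive, so the ray continues straight into $\Omega$. Reflections do not accumulate, by assumption. Tangencies do not accumulate, since their limit would be degenerate. So there are finitely many contacts in $[0,L+1]$.

By induction on these contacts, for large $k$ the trajectory from $(x_k,v)$ stays close to this ray and is reflected at most once near each contact. This is clear at a transversal contact. Near a tangency, a reflection changes the velocity only slightly and $\zeta$ is strictly convex along the segments concerned, so $\zeta$ cannot return to $0$ after leaving it. The number of reflections is therefore bounded, a contradiction.
\end{proof}

\begin{lemme}\label{tight}
Let $\Omega'\subset\Omega$ be open and of full measure, and let $\eps>0$. There is a compact set $M\subset\Omega'$ such that, for all $x\in\overline\Omega$,
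\[
\int_W\int_{I(x,v)}\ind_{\{X_r(x,v)\notin M\}}\dd r\dd\nu(v)\le\eps .
\]
\end{lemme}

\begin{proof}
Suppose not, and let $(M_k)$ be a compact exhaustion of $\Omega'$. There are points $x_k\to x$ and a set of pairs $(v,r)$ of positive measure such that $r\in I(x_k,v)$ and $X_r(x_k,v)\notin M_k$ for infinitely many $k$.

Fix such a pair. Along a subsequence, the number of reflections is constant and their times, positions and velocities converge. Reflections which become tangential disappear in the limit. Two consecutive reflections whose times have the same limit both become tangential, because short chords are almost tangent. So the limit is a broken ray issued from $(x,v)$, or from $(x,R_xv)$ if $x\in\partial\Omega$. At time $r$ it lies in the null set $\overline\Omega\setminus\Omega'$. This contradicts Lemma \ref{rays} b).
\end{proof}

\section{Appendix 2: Proof of Proposition \ref{three}}

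\step{1} \emph{Reduction to a family of measures.} Weakly compact operators form a closed set. So we may assume that both $\kappa$ and $k$ satisfy \eqref{trunc}, and we may replace $\cR$ by one of the approximations of Proposition \ref{orbit}.

The kernel of $\cG$ at $(s,z)$ is then carried by the points $(s+r\bmod t,\Phi_rz)$, with $r$ in a bounded interval of $\R$. It is dominated by a constant times the sum of Lebesgue measure in $r$ and counting measure on the reflection times. Up to an arbitrarily small error in the norms of $\cG\cB_2$ and $\cG(K\oplus0)$, we may also bound the number of reflections between $0$ and $r$. If $\|\gamma\|_\infty<1$, this follows from Proposition \ref{orbit} and from the factors $\gamma(z_j)$ in $\cE$, $\cF$ and $\cO$. Otherwise it follows from Lemma \ref{few}. Thus we may assume that $r\in I(z)$, for some fixed $L$.

Write $\mathrm d\nu=\mathrm d\nu_0(\rho)\dd\omega$ on $W$, with $\rho=|v|$ and $\omega\in\mathbb S^{N-1}$. Introduce the parameter space
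\[
\Pi=\bigl(\mathbb S^{N-1}\times(0,L\rho_1)\bigr)\sqcup\bigl(\mathbb S^{N-1}\times\{1,\dots,L\}\bigr)
\]
with its natural finite measure $\mathrm d\pi$. Let $x\in\Omega$ and consider the trajectory leaving $x$ in the direction $\omega$. For $\pi=(\omega,a)$ in the first component, let $y$ be the point reached after the length $a$. For $\pi=(\omega,j)$ in the second, let $y$ be the $j$-th reflection point and $a$ the length up to it. Omitting the parameters for which $y$ is not defined, put, for $E\subset\R\times\overline\Omega$,
\begin{align*}
q_{r,x}(E)&=\sum_\pm\int\!\!\int_\Pi\ind_E(r\pm a/\rho,\,y)\dd\pi\dd\nu_0(\rho),\\
m_x(E)&=\int_W\int_{I(x,v)}q_{r,X_r(x,v)}(E)\dd r\dd\nu(v).
\end{align*}
The masses of these measures are uniformly bounded, and they are carried by a fixed bounded set when $|r|\le L$.

The kernel of $\cB_1\cG(K\oplus0)\cG\cB_2$ at $(s,x,v')$ is dominated by $C\,m_x\otimes\nu_{|W}$, with the time variable shifted by $s$ and reduced modulo $t$. It therefore suffices to show that the measures $m_x$, $x\in\overline\Omega$, are uniformly absolutely continuous with respect to $\mathrm ds\otimes(\mathrm dy+\mathrm dS(y))$. We write $|E|$ for the latter measure of $E$.

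\step{2} \emph{Good points.} Call $\pi$ \emph{good} for $x$ if $y$ is defined and not conjugate to $x$, and if $y\in\Omega$ when $\pi$ lies in the first component. Let $\Omega_*$ be the set of $x\in\Omega$ for which almost every $\pi$ is good. Then $\Omega_*$ has full measure.

Indeed, the trajectory is defined for all times for almost every $(x,\omega)$. For the first component of $\Pi$, apply Lemma \ref{rays} a) at $x$. For the second, apply it to the reversed ray issued from the $j$-th reflection point. It shows that at most $N$ points of the initial chord are conjugate to that point, and Fubini's theorem along chords gives the claim.

\step{3} \emph{A local estimate.} We claim that for $x_*\in\Omega_*$ and $\eps>0$ there are a ball $O\subset\Omega$ around $x_*$ and a constant $C_*$ such that
\begin{equation}\label{loc}
\int_Jq_{r,x+rv}(E)\dd r\le\eps|J|+C_*|E|
\end{equation}
whenever $v\in W$, $J$ is an interval and $x+Jv\subset O$.

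For $v\in W$ the spheres $\{v':v\cdot v'=\pm|v'|^2\}$ are $\nu$--null. By compactness, there is $\eta>0$ such that the set
\begin{equation}\label{bad}
\{(\rho,\omega):\rho\omega\in W,\ |1\mp v\cdot\omega/\rho|<2\eta\}
\end{equation}
has measure less than $\eps$, for all $v\in W$ and both signs.

Let $\pi_0$ be good for $x_*$, with end point $y_0$. By the inverse function theorem, each pair $(x,y)$ in a product of small balls $O\times O_0$ around $(x_*,y_0)$ is joined by a unique broken ray close to the given one. Its initial direction $\omega(x,y)$ and its length $a(x,y)$ are $C^1$, with bounded derivatives. Formula \eqref{var} with $r=1$ gives
\[
\nabla_xa(x,y)=-\omega(x,y).
\]
We take the balls so small that $\omega(x,y)$ varies by less than $\eta\rho_0/\rho_1$. After shrinking $O$, there is a neighbourhood $P$ of $\pi_0$ such that, for $x\in O$ and $\pi\in P$, the billiard trajectory is this broken ray and $y\in O_0$. Since $\pi$ is a Lipschitz function of $y$, the image of $\mathrm d\pi_{|P}$ under $\pi\mapsto y$ is at most $C\dd y$, or $C\dd S(y)$ for the second component.

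Finitely many such sets $P$ cover $\Pi$ up to a set of measure $\eps$. Make them disjoint and take a common ball $O$. The uncovered parameters contribute $O(\eps)|J|$ to \eqref{loc}. Now fix $v$, $\rho$, a sign and one set $P$. There are two cases.

If $|1\mp v\cdot\omega(x,y)/\rho|<\eta$ somewhere on $O\times O_0$, then $(\rho,\omega)$ belongs to \eqref{bad} for all parameters in $P$. Together, all such cases contribute $O(\eps)|J|$.

Otherwise, for each $y\in O_0$, the function $r\mapsto r\pm a(x+rv,y)/\rho$ has a derivative of modulus at least $\eta$ on $J$. Integrating first in $r$ and then in $y$, we bound the contribution of $P$ by $C\eta^{-1}|E|$.

The constants in $O(\eps)$ depend only on $L$, $W$ and $\nu$. After renaming $\eps$, this proves \eqref{loc}.

\step{4} \emph{Conclusion.} Fix $\eps>0$. The balls of Step 3 cover an open set $\Omega'$ of full measure. Let $M\subset\Omega'$ be the compact set given by Lemma \ref{tight}. Cover $M$ by finitely many disjoint half--open cubes, each contained in one of these balls.

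On $I(x,v)$ a trajectory consists of at most $2L+2$ segments, and each segment meets each cube in a segment. The total duration of these pieces is at most $2L$. Apply \eqref{loc} to each piece, and Lemma \ref{tight} to the rest of the trajectory. We obtain
\[
\sup_{x\in\overline\Omega}m_x(E)\le C\eps+C_\eps|E|,
\]
with $C$ independent of $\eps$. This is the required uniform absolute continuity. \qed

\end{document}
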